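# A short self-contained proof of the asymptotic $C^{1,\gamma}$ estimate for uniformly elliptic dynamic programming principles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc, Parviainen and Rossi proved an asymptotic $C^{1,\gamma}$ estimate for translation invariant, uniformly elliptic dynamic programming principles. Their proof bootstraps the discrete Krylov–Safonov theorem of Arroyo, Blanc and Parviainen. We replace the bootstrap by one telescoping sum, and we prove the discrete Krylov–Safonov theorem by counting $\varepsilon$-separated points in a ball. The proof quotes no regularity result. It uses no ABP estimate, barrier, covering lemma or stochastic process.

## 1. Introduction

### The theorem

Fix $n\ge1$, $\Lambda>0$, $\beta\in(0,1]$ and $\alpha=1-\beta$. A constant is *universal* if it depends only on $n,\Lambda,\beta$, and $C$ denotes such constants. The operators below act on bounded Borel functions on $\mathbb R^n$. Inequalities, suprema and oscillations are understood pointwise.

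For $\varepsilon>0$, let $Sv(x)$ be the average of $v$ over the open ball $B_\varepsilon(x)$. The extremal operators are

$$
\mathcal L^-_\varepsilon v(x)=\frac1{\varepsilon^{2}}\Big(\alpha\inf_{|\nu|<\Lambda}\frac{v(x+\varepsilon\nu)+v(x-\varepsilon\nu)}2+\beta\,Sv(x)-v(x)\Big),
\qquad
\mathcal L^+_\varepsilon v=-\mathcal L^-_\varepsilon(-v).
$$

Following [4], we consider a solution of $\mathcal L_\varepsilon u=f$ in $B_R$ under two hypotheses.

- **(H1) Uniform ellipticity.** For all $v,w$, we have $\mathcal L^-_\varepsilon v\le \mathcal L_\varepsilon(w+v)-\mathcal L_\varepsilon w\le\mathcal L^+_\varepsilon v$.
- **(H2) Translation invariance.** Each translate $u(\cdot+h)$ solves the equation with right-hand side $f(\cdot+h)$ in $B_R-h$.

For $h\in\mathbb R^n$ put

$$
u_h(x)=\frac{u(x+h)-u(x)}{|h|+\varepsilon}.
$$

**Theorem 1.** *There are universal $\gamma\in(0,1)$ and $C$ with the following property. Let $\varepsilon,R>0$, let $f$ be Lipschitz in $B_R$, and let $\mathcal L_\varepsilon u=f$ in $B_R$, with (H1) and (H2). Put*

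$$E=\operatorname{osc}_{B_R}u+R^3\operatorname{Lip}f.$$

*Then for all $x,y\in B_{R/4}$ and $|h|\le R/4$,*

$$
|u(x)-u(y)|\le \frac{CE}{R}\big(|x-y|+\varepsilon\big),\tag{1}
$$

$$
|u_h(x)-u_h(y)|\le \frac{CE}{R^{1+\gamma}}\big(|x-y|^\gamma+\varepsilon^\gamma\big),\tag{2}
$$

$$
\Big|u(x)-2u\Big(\frac{x+y}2\Big)+u(y)\Big|\le \frac{CE}{R^{1+\gamma}}\big(|x-y|^{1+\gamma}+\varepsilon^{1+\gamma}\big).\tag{3}
$$

Estimates (2) and (3) are the main result of Blanc, Parviainen and Rossi: [4, Theorem 3.4] for $f=0$ and [4, Theorem 3.7] in general. Estimate (1) is [4, Theorems 3.2 and 3.6]. The proofs there treat $R=1$ and rescale, and we have written the estimates in the resulting scale-invariant form. Our statement is slightly stronger, since it needs no term $R^2\sup|f|$ and no smallness of $\varepsilon$.

The theorem rests on the following estimate of Arroyo, Blanc and Parviainen [1, 2], which we also prove.

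**Proposition 2.** *There are universal $\gamma\in(0,1)$ and $C_0$ with the following property. If $\rho\ge0$, and $\mathcal L^-_\varepsilon v\le\rho$ and $\mathcal L^+_\varepsilon v\ge-\rho$ in $B_r(x)$, then*

$$
\operatorname{osc}_{B_s(x)}v\le C_0\Big(\frac{s+\varepsilon}{r}\Big)^{\gamma}\big(\operatorname{osc}_{B_r(x)}v+r^2\rho\big)\qquad\text{for }0<s\le r .
$$

### Previous proofs

The only proof of Theorem 1 known to me is that of [4]. It has two parts.

The first part is Proposition 2, which [4] quotes. It has a probabilistic proof [1] and an analytic proof [2], each the subject of a separate paper. Both use an $\varepsilon$-version of the Alexandrov–Bakelman–Pucci (ABP) estimate and a Calderón–Zygmund decomposition modified at scale $\varepsilon$. The analytic proof also constructs a barrier and iterates a level set estimate with error terms. The later extension [3] follows the same scheme.

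The second part adapts the bootstrap of Caffarelli and Cabré [6, §5.3]. It raises the Hölder exponent through $\gamma,2\gamma,3\gamma,\dots$ on shrinking balls. Each round needs a dyadic summation lemma, and the case $k\gamma=1$ has to be avoided.

For differential equations, Mooney [9] gave a proof of the Krylov–Safonov theorem without a covering argument, and Sen [11] extended it to parabolic equations. Their proofs of the weak Harnack inequality use the area formula and twice differentiability almost everywhere, whereas our solutions can be discontinuous. They also use a barrier to keep contact points inside the domain.

### What is new

The contribution is a simpler proof of both parts.

1. **No bootstrap (Section 2).** We fix $h$ and bound the single function $u_h$ by one absorption. A reader who accepts Proposition 2, as [4] does, needs only this section. It works with any exponent for which Proposition 2 holds, so nothing is lost in $\gamma$.

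2. **A counting proof of Proposition 2 (Sections 3 and 4).** Each bad point of a grid produces one contact point for each of $N$ openings of paraboloids. All these contact points are $\varepsilon$-separated and lie in a fixed ball, so there are few bad points. Confining the vertices to that ball makes a barrier unnecessary. Allowing an error $\varepsilon^2$ in the contacts takes care of the discontinuities.

Several ideas are borrowed. Sliding paraboloids come from Cabré [5] and Savin [10]. Obtaining new contact points from steeper paraboloids tangent to the previous envelope is Mooney's idea [9]. Controlling slopes by an average near a contact point goes back to Caffarelli and Silvestre [7] and is used in [1, 2]. Absorption in a distance-weighted norm is standard in Schauder theory [8, Chapter 6].

## 2. Proposition 2 implies Theorem 1

If $\tilde v(x)=v(tx)$, then

$$
\mathcal L^\pm_{\varepsilon/t}\tilde v(x)=t^2\,\mathcal L^\pm_\varepsilon v(tx).\tag{4}
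$$

Rescaling $\mathcal L_\varepsilon$ and $f$ in the same way, we may assume $R=1$. Write $U=\operatorname{osc}_{B_1}u$ and $L=\operatorname{Lip}f$.

Fix $h$ with $0<|h|\le\frac14$ and let $v=u_h$. By (H1), (H2) and the positive homogeneity of $\mathcal L_\varepsilon^\pm$,

$$
\mathcal L^-_\varepsilon v\le\frac{f(\cdot+h)-f}{|h|+\varepsilon}\le\mathcal L^+_\varepsilon v\qquad\text{in }B_{3/4}.
$$

So Proposition 2 applies to $v$, with $\rho=L$, in every ball contained in $B_{3/4}$.

**Telescoping.** Let $B_s(x)\subset B_{3/4}$ and $m=\lceil s/|h|\rceil$. The points $x+jh$ with $0\le j<m$ lie in $B_s(x)$, and $x+mh\in B_1$. Moreover,

$$
\Big|\frac1m\sum_{j=0}^{m-1}v(x+jh)\Big|=\frac{|u(x+mh)-u(x)|}{m(|h|+\varepsilon)}\le\frac Us .
$$

Hence

$$
|v(x)|\le \frac Us+\operatorname{osc}_{B_s(x)}v.\tag{5}
$$

**Absorption.** Let $d(x)=\frac34-|x|$ and $H=\sup_{B_{3/4}}d\,|v|$. This is finite, because $|v|\le U/\varepsilon$ in $B_{3/4}$. Choose a universal $\theta\in(0,\frac12]$ with $C_0(4\theta)^\gamma\le\frac18$.

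Fix $x\in B_{3/4}$, and write $d=d(x)$ and $s=\theta d$. If $s<\varepsilon$, then $|v(x)|\le U/s$. If $s\ge\varepsilon$, apply Proposition 2 in $B_{d/2}(x)$, where $|v|\le 2H/d$. Together with (5), it gives

$$
|v(x)|\le\frac Us+\frac18\Big(\frac{4H}d+L\Big).
$$

In both cases $d\,|v(x)|\le U/\theta+H/2+L/8$. Taking the supremum over $x$ gives $H\le 2U/\theta+L/4$. Therefore

$$
|u_h|\le CE\qquad\text{in }B_{1/2}.\tag{6}
$$

**Conclusion.** Let $x\ne y$ be points of $B_{1/4}$. If $|x-y|\ge\frac18$, then (2) follows from (6). Otherwise it follows from (6) and Proposition 2 with $r=\frac14$ and $s=2|x-y|$.

Finally, take $h=(y-x)/2$ and $z=(x+y)/2$. Then

$$
u(y)-u(x)=(|h|+\varepsilon)\big(u_h(z)+u_h(x)\big),
$$

$$
u(x)-2u(z)+u(y)=(|h|+\varepsilon)\big(u_h(z)-u_h(x)\big).
$$

So (6) gives (1), and (2) gives (3). The cases $h=0$ and $x=y$ are trivial. ∎

## 3. The counting lemma

**Lemma 3.** *There are universal $K\in\mathbb N$, $M\ge2$ and $\varepsilon_0\in(0,1)$ with the following property. Let $\varepsilon\le\varepsilon_0$, $\rho>0$ and $x_0\in B_1$. Suppose that $v\ge0$ and $\mathcal L^-_\varepsilon v\le\rho$ in $B_8$. Then*

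$$
Sv(z)\le M\big(v(x_0)+\rho\big)
$$

*at more than half of the points $z$ of the grid $G=B_1\cap 3K\varepsilon\,\mathbb Z^n$.*

**Proof.** Dividing by $v(x_0)+\rho$, we may assume that $v(x_0)\le1$ and $\mathcal L^-_\varepsilon v\le1$, and we must show $Sv(z)\le M$. We may also assume $\Lambda\ge1$, since increasing $\Lambda$ can only decrease $\mathcal L_\varepsilon^-v$. We take $\varepsilon_0=1/(\Lambda+2K)$. The constant $K$ is found in (B) below, using only $\Lambda\varepsilon\le1$. Put $D=\overline{B_7}$.

**Step 1. The only use of the equation.** Let $P=c-a|\cdot-y|^2$ with $a\ge0$, and suppose $P\le v$ in $B_8$. For $x\in D$ and $|\nu|<\Lambda$,

$$
\frac{v(x+\varepsilon\nu)+v(x-\varepsilon\nu)}2\ge P(x)-a\Lambda^2\varepsilon^2,
\qquad SP(x)\ge P(x)-a\Lambda^2\varepsilon^2 .
$$

Inserting these bounds into $\mathcal L^-_\varepsilon v(x)\le1$ gives

$$
\beta\,S(v-P)\le (v-P)+(1+a\Lambda^2)\varepsilon^2\qquad\text{in }D.\tag{7}
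$$

**Step 2. Four facts about paraboloids.** For $a\ge1$ and $y\in D$, let $P_{a,y}=c-a|\cdot-y|^2$, where $c$ is the largest constant for which $P_{a,y}\le v$ in $B_8$. We call $a$ the opening and $y$ the vertex. Note that $P_{a,y}-P_{a,y'}$ is affine, with gradient $2a(y-y')$.

Call $(x,y)\in D\times D$ an *$a$-contact* if

$$
P_{a,y}(x)\ge v(x)-\varepsilon^2 .
$$

Let $A_a$ be the set of $x$ such that $(x,y)$ is an $a$-contact for some $y$. Put

$$T(x,y)=\tfrac34x+\tfrac14y.$$

**(A)** *We have $v\le66a$ on $A_a$. If $|y|\le\frac52$, then there is an $a$-contact $(x,y)$.*

Suppose $x\in B_8$ and $P_{a,y}(x)\ge v(x)-\varepsilon^2$. Since $P_{a,y}(x_0)\le1$,

$$
v(x)+a|x-y|^2\le 2+a(1+|y|)^2 .
$$

As $|y|\le7$, this proves the first claim. For each $y$, such an $x\in B_8$ exists by the maximality of $c$. If $|y|\le\frac52$, the inequality and $v\geq0$ give $|x-y|<4$, so $x\in D$.

**(B)** *There is a universal integer $K\geq1$ such that any two $a$-contacts $(x,y)$ and $(x',y')$ with $|x-x'|\le\varepsilon$ satisfy $|y-y'|\le K\varepsilon$.*

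Let $\ell=P_{a,y}-P_{a,y'}$ and $p=(x+x')/2$. The ball $B=B_{\varepsilon/2}(p)$ lies in $B_\varepsilon(x)\cap B_\varepsilon(x')$. On $B$ we have $|\ell|\le(v-P_{a,y})+(v-P_{a,y'})$. By (7), the average of $|\ell|$ over $B$ is therefore at most

$$
2^n\big(S(v-P_{a,y})(x)+S(v-P_{a,y'})(x')\big)\le Ca\varepsilon^2 .
$$

On the other hand, $|\ell(p+\xi)|+|\ell(p-\xi)|\ge4a|(y-y')\cdot\xi|$. So the same average is at least $c_n\,a\varepsilon|y-y'|$, with $c_n>0$ depending only on $n$. This proves (B).

**(C)** *If $(x,y)$ is an $a$-contact, then $(x,T(x,y))$ is a $4a$-contact. In particular, $A_a\subset A_{4a}$.*

The paraboloid $P_{a,y}-3a|\cdot-x|^2$ has opening $4a$ and vertex $T(x,y)\in D$. It lies below $v$ in $B_8$, hence below $P_{4a,T(x,y)}$. Its value at $x$ is $P_{a,y}(x)\ge v(x)-\varepsilon^2$. This proves (C).

For the last fact, call $(z,y)\in D\times D$ *$a$-maximal* if

$$
P_{a,y}(z)\ge\sup_{y'\in D}P_{a,y'}(z)-\varepsilon^2 .
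$$

The supremum is at most $v(z)$. Hence every $a$-contact is $a$-maximal, and for every $z\in D$ there is an $a$-maximal pair $(z,y)$.

**(D)** *If $(z,y)$ and $(z',y')$ are $a$-maximal and $|z-z'|>2K\varepsilon$, then $|T(z,y)-T(z',y')|>K\varepsilon$.*

The affine function $\ell=P_{a,y}-P_{a,y'}$ satisfies $\ell(z)\ge-\varepsilon^2$ and $\ell(z')\le\varepsilon^2$. Subtracting and using $a\ge1$, we get $(y-y')\cdot(z-z')\ge-\varepsilon^2$. Thus

$$
\big(T(z,y)-T(z',y')\big)\cdot(z-z')\ge\tfrac34|z-z'|^2-\tfrac14\varepsilon^2\ge\tfrac12|z-z'|^2 ,
$$

and (D) follows from the Cauchy–Schwarz inequality.

**Step 3. Counting.** Fix a universal integer $N>2(48K\sqrt n)^n$, and define the set of bad grid points

$$
Z=\{z\in G:\ |z-x|>2K\varepsilon\ \text{ for all }x\in A_{4^N}\}.
$$

Let $0\le k<N$ and $a=4^k$. For each $z\in Z$, choose an $a$-maximal pair $(z,y)$ and put $Y_k(z)=T(z,y)$. Then $|Y_k(z)|\le\frac34+\frac74=\frac52$. By (A), we can choose a $4a$-contact $(X_k(z),Y_k(z))$. The points $X_k(z)$ have two properties.

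(i) *If $z\ne z'$, then $|X_k(z)-X_k(z')|>\varepsilon$.*

Indeed, $|z-z'|\ge3K\varepsilon$, so (D) gives $|Y_k(z)-Y_k(z')|>K\varepsilon$. Now apply (B) with opening $4a$.

(ii) *If $x\in A_a$, then $|X_k(z)-x|>\varepsilon$.*

Indeed, let $(x,y')$ be an $a$-contact. It is $a$-maximal, and $|z-x|>2K\varepsilon$ because $A_a\subset A_{4^N}$. So (D) gives $|Y_k(z)-T(x,y')|>K\varepsilon$. By (C), the pair $(x,T(x,y'))$ is a $4a$-contact. Again apply (B) with opening $4a$.

For $j<k$, every point $X_j(z')$ lies in $A_{4^{j+1}}\subset A_{4^k}$. Hence (i) and (ii) show that all the points $X_k(z)$, for $0\le k<N$ and $z\in Z$, are at mutual distance greater than $\varepsilon$. The balls of radius $\varepsilon/2$ around them are disjoint and lie in $B_8$. Comparing volumes,

$$
N\cdot\#Z\le(16/\varepsilon)^n .
$$

Counting only the grid points in $[0,1/\sqrt n)^n$ gives $\#G\ge(3K\sqrt n\,\varepsilon)^{-n}$. By the choice of $N$,

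$$
\#Z<\tfrac12\,\#G .
$$

**Step 4. The bound on $G\setminus Z$.** Taking $P=0$ in (7) gives

$$
\beta\,Sv\le v+1\qquad\text{in }D.\tag{8}
$$

Let $p,q\in B_2$ with $|p-q|\le\varepsilon/2$. For $w\in B_\varepsilon(q)$, the set $B_\varepsilon(p)\cap B_\varepsilon(w)$ contains a ball of radius $\varepsilon/4$. Using $v\ge0$, Fubini's theorem and (8), we obtain

$$
4^{-n}Sv(q)\le\int v(w)\,\frac{|B_\varepsilon(p)\cap B_\varepsilon(w)|}{|B_\varepsilon|^2}\,dw=S(Sv)(p)\le\frac{Sv(p)+1}{\beta}.\tag{9}
$$

Now let $z\in G\setminus Z$. There is $x\in A_{4^N}$ with $|x-z|\le2K\varepsilon\le1$. By (A) and (8), $Sv(x)\le(66\cdot4^N+1)/\beta$. The segment from $x$ to $z$ lies in $B_2$. Cut it into $4K$ equal pieces and apply (9) to each in turn. This gives $Sv(z)\le M$ for a universal $M\ge2$. ∎

## 4. Proof of Proposition 2

We may assume $x=0$. We may also assume $\rho>0$, since the case $\rho=0$ follows by letting $\rho\downarrow0$.

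Suppose first that $r=8$ and $\varepsilon\le\varepsilon_0$. Put

$$
v_1=\sup_{B_8}v-v,\qquad v_2=v-\inf_{B_8}v,\qquad \omega=\operatorname{osc}_{B_8}v=v_1+v_2 .
$$

In $B_8$, both functions satisfy $v_i\ge0$ and $\mathcal L^-_\varepsilon v_i\le\rho$. Given $x_1,x_2\in B_1$, apply Lemma 3 to $v_i$ with base point $x_i$. Each conclusion holds on more than half of $G$, so both hold at some $z\in G$. Thus

$$
\omega=Sv_1(z)+Sv_2(z)\le M\big(\omega-v(x_1)+v(x_2)+2\rho\big).
$$

Since $x_1$ and $x_2$ were arbitrary,

$$
\operatorname{osc}_{B_1}v\le\lambda\operatorname{osc}_{B_8}v+2\rho,\qquad\lambda=1-\tfrac1M\in[\tfrac12,1).\tag{10}
$$

Define $\gamma\in(0,1)$ by $8^{-\gamma}=\lambda$.

Now let $r$ and $\varepsilon$ be arbitrary, and consider the nondecreasing function $\phi(t)=\operatorname{osc}_{B_t}v+t^2\rho$. Rescale (10) by means of (4). Since $3\le64\lambda$, we get

$$
\phi(t)\le8^{-\gamma}\phi(8t)\qquad\text{whenever }\ \varepsilon/\varepsilon_0\le t\le r/8 .
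$$

Given $0<s\le r$, put $t=(s+\varepsilon)/\varepsilon_0$. If $t\le r$, let $k\ge0$ be the largest integer with $8^kt\le r$. Then

$$
\phi(s)\le\phi(t)\le8^{-k\gamma}\phi(r)\le(8t/r)^\gamma\phi(r).
$$

If $t>r$, the bound $\phi(s)\le(8t/r)^\gamma\phi(r)$ follows from $\phi(s)\le\phi(r)$. This proves Proposition 2 with $C_0=8/\varepsilon_0$, and completes the proof of Theorem 1. ∎
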